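\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\id{{\rm id}}
\def\toto{\rightrightarrows}
\def\la{\langle}
\def\ra{\rangle}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\cP{\mathcal P}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\fA{\mathfrak A}
\def\fN{\mathfrak N}
\def\fc{\mathfrak c}
\def\fd{\mathfrak d}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fp{\mathfrak p}
\def\fv{\mathfrak v}
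\def\so{\mathsf s}
\def\ta{\mathsf t}
\def\be{\mathbf e}

\begin{document}

\title{Quantization of double Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the convolution algebra of any double Lie groupoid, possibly twisted by a central extension, is a measured quantum groupoid over the convolution algebra of the core. Exchanging the two multiplications is Pontryagin duality. The classical limits are the two dual Poisson groupoids on the sides of the cotangent symplectic double groupoid. As an application we obtain non-formal quantizations, up to a symplectic pair groupoid factor, of all triangular Poisson Lie groups and of all those with exponential solvable double, with no completeness assumption.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Symplectic groupoids were conceived as a step towards quantization: their multiplication should turn into the product of an algebra. The work of Weinstein \cite{We} and Zakrzewski \cite{Zak} takes this idea one level up. A \emph{symplectic double groupoid} has two compatible multiplications, which should turn into a product and a coproduct. Its sides are Poisson groupoids in duality, and they should be quantized by a dual pair of quantum groupoids. In the examples of Lu and Weinstein \cite{LW}, the sides are a Poisson Lie group and its dual.

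The classical half of this picture has been studied in depth. Mackenzie developed the theory of double Lie groupoids \cite{Mac92}, and showed in \cite{Mac99} that the cotangent bundle of a double Lie groupoid $S$ is a symplectic double groupoid,
$$
\begin{matrix}
S & \toto & V\\ \downdownarrows & & \downdownarrows\\ H & \toto & M
\end{matrix}
\qquad\mapsto\qquad
\begin{matrix}
T^*S & \toto & \hat\cP\\ \downdownarrows & & \downdownarrows\\ \cP & \toto & \cP_0.
\end{matrix}
$$
Bursztyn, Cabrera and del Hoyo \cite{BCdH} placed these objects in a Lie theory of Poisson double structures; see \cite{AGJ,AKR} for recent developments. Cotangent doubles, and their twists by central extensions of $S$, carry a real polarization compatible with both multiplications. For them the quantization scheme makes a definite prediction: \emph{the two convolution algebras of $S$ should be quantum groupoids in duality, with classical limits $\cP$ and $\hat\cP$.} This paper proves that prediction.

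We work with Hilbert space operators rather than with the formal power series of \cite{EK,Xu}. The relevant notions are the locally compact quantum groups of Kustermans and Vaes \cite{KV} and the \emph{measured quantum groupoids} of Lesieur and Enock \cite{Les,En}. Examples are hard to construct in this setting. Few non-compact Poisson Lie groups have been quantized (see \cite{Kahng,BGNT1,BGNT2}), and there are real obstructions, related to the incompleteness of the dressing action \cite{Wor}.

To our knowledge the prediction was previously confirmed in two situations. Andruskiewitsch and Natale \cite{AN} attached weak Hopf algebras to \emph{finite} double groupoids. Double groupoids with \emph{trivial core} are matched pairs; they lead to the bicrossed products of \cite{BS,VV} when $M$ is a point, and to the measured quantum groupoids of Vallin \cite{Val} in general. Compatibility relations between the two convolutions of a compact double groupoid are studied in \cite{RV}. The quantization of a single multiplication is due to Landsman and Ramazan \cite{LR}, and Hawkins \cite{Haw} interpreted it through polarizations of symplectic groupoids.

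The difficulty in general is the core $C$ of $S$, which can be an arbitrary Lie groupoid. Its algebra is the base of the quantum groupoid. This base is noncommutative and need not have a trace. The coproduct must take values in a fibre product over it, and the Haar weights must be operator valued.

\subsection*{Main results and structure of the paper}

Our main result, Theorem~\ref{thm:main}, states that every twisted double Lie groupoid defines a dual pair of measured quantum groupoids. There is no compactness, unimodularity or transitivity hypothesis. Theorem~\ref{thm:limit} identifies the classical limits, which completes the following table.

\medskip
{\small
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
Double Lie groupoid & Cotangent double & Quantization\\ \hline
$S\toto H$ & Poisson groupoid $\cP$ & quantum groupoid $\M$\\ \hline
$S\toto V$ & dual Poisson groupoid $\hat\cP$ & dual quantum groupoid $\hat\M$\\ \hline
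core $C$ & common base $\cP_0$ & common base $N$\\ \hline
\end{tabular}
\end{center}}
\medskip

The proof extends the squares of $S$ to manifolds of \emph{polygons} (Section~\ref{sec:poly}). Cutting a polygon along a diagonal becomes Connes fusion over $N$ (Section~\ref{sec:conv}). In Section~\ref{sec:QG}, the coproduct comes from a hexagon and its coassociativity from an octagon. The invariance of the Haar weights reduces to the fact that one distribution on the hexagon does not depend on how the hexagon is cut. The use of polygons is suggested by \v Severa's moduli spaces \cite{Sev}, and our treatment of the weights by the work of Enock and Nest on depth two inclusions \cite{EN}. The classical limit is computed in Section~\ref{sec:limit}.

In Section~\ref{sec:PL} we turn to Poisson Lie groups $G$ that need not be complete. Theorem~\ref{thm:PL} shows that, if the Drinfeld double has a Lagrangian ideal and an exact Cartan form, then the product of $G$ with a symplectic pair groupoid is an open subgroupoid of the classical limit of a family of measured quantum groupoids. This covers all triangular Poisson Lie groups and all those with exponential solvable double. The output is a quantum groupoid, not a quantum group, and semisimple doubles are not covered.

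\section{Double Lie groupoids and their polygons}\label{sec:poly}

All manifolds are Hausdorff and second countable. Sources and targets are denoted by $\so$ and $\ta$.

\subsection{The core, twists and cotangent doubles}

We draw the elements of a double Lie groupoid $S$ as squares, with top and bottom sides in $H$ and left and right sides in $V$. We write $x\bullet y$ for $x$ placed above $y$, and $x\circ z$ for $x$ placed to the left of $z$. These are the products of $S_v=(S\toto H)$ and $S_h=(S\toto V)$, with units $1_h$ and $1_v$. As in \cite{Mac92,BCdH}, the double source map $S\to H\times_MV$, which records the bottom and right sides, is required to be a surjective submersion.

The {\bf core} $C\toto M$ consists of the squares whose bottom and right sides are units. It acts at the upper left corner of squares: if $x$ has top $h$ and left side $v$, then
\begin{equation}\label{eq:core}
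c\cdot x=(c\circ 1_h)\bullet x=(c\bullet 1_v)\circ x.
\end{equation}
For $x\in C$ this is the product of $C$. If $x'$ has the same double source as $x$, then $x'=c\cdot x$ for a unique $c$, namely $c=(x'\bullet x^{-1})\circ 1_{h^{-1}}$, with the inverse taken in $S_v$. So the double source map is a principal $C$-bundle, cf.~\cite{BM}.

Conjugating by the inversions of $S_v$ and $S_h$ gives actions at the other three corners. The four actions commute. Indeed, any two corners lie on opposite sides of the square. By \eqref{eq:core} the two actions are then a left and a right multiplication in the same groupoid, by elements that depend only on those sides.

\begin{definition}
Let $L\subset\R$ be a discrete subgroup. A {\bf twist} of $S$ is a double Lie groupoid $\tilde S$ with sides $H$ and $V$, together with a morphism $\tilde S\to S$ that is a principal $\R/L$-bundle, such that $(rx)\bullet(r'y)=(r+r')(x\bullet y)$ for $r,r'\in\R/L$, and likewise for $\circ$. We call $\hbar>0$ {\bf admissible} if $L\subset 2\pi\hbar\Z$.
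\end{definition}

Let $\fh,\fv,\fc$ be the Lie algebroids of $H,V,C$, and let $\fA\to H$ be that of $S_v$. Then $\fA\toto\fv$ is an LA-groupoid with core $\fc$. Its dual is a Poisson groupoid $\fA^*\toto\fc^*$ \cite{Mac99}. For $p\in\fA^*_h$ and $X\in\fc$, its structure maps are
\begin{equation}\label{eq:dual}
\begin{gathered}
\la\ta(p),X\ra=\la p,X\circ 0_h\ra,\qquad \la\so(p),X\ra=-\la p,0_h\circ X^{-1}\ra,\\
\la p_1p_2,X_1\circ X_2\ra=\la p_1,X_1\ra+\la p_2,X_2\ra\qquad (X_1,X_2\in\fA).
\end{gathered}
\end{equation}
It is one side of the symplectic double groupoid $T^*S$, and the other side is obtained in the same way from $S_h$.

For a twist, let $\tilde\fA$ and $\tilde\fc$ be the corresponding algebroids of $\tilde S$, and let $\be$ be the generator of the action of $\R/L$. The equation $\la p,\be\ra=1$ defines a Poisson subgroupoid $\cP\toto\cP_0$ of $\tilde\fA^*\toto\tilde\fc^*$, and similarly $\hat\cP\toto\cP_0$. These are the sides of the symplectic double groupoid $\Sigma$ obtained by reducing $T^*\tilde S$ at level one. For the trivial twist $\Sigma=T^*S$ and $\cP=\fA^*$.

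\subsection{Grids and polygons}

Let $I$ and $J$ be finite nonempty sets of \emph{rows} and \emph{columns}. A {\bf grid} assigns an object to each position $(i,j)$, a horizontal arrow to each $(i;j,j')$, a vertical arrow to each $(i,i';j)$ and a square to each $(i,i';j,j')$, compatibly with sides and products. Given spanning trees on $I$ and $J$, the cells indexed by their vertices and edges can be prescribed freely, provided their sides match, and they determine the grid. Grids form a manifold $S_{I,J}$.

The core acts on grids at each position $(i,j)$. To act by $c$, add a row $i^*$ and a column $j^*$. Put $c$ in the square $(i^*,i;j^*,j)$, and put units in the squares $(i^*,i;j,j')$ and $(i,i';j^*,j)$. Then delete $i$ and $j$, and rename $i^*,j^*$ as $i,j$. Squares with a corner at $(i,j)$ are changed by the action at that corner, and the other squares are unchanged. Hence the actions at different positions commute.

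By a {\bf graph} we mean a subset $\Gamma\subset I\times J$ that is connected as a bipartite graph on $I\sqcup J$. Its elements are called {\bf corners}. We let $S_\Gamma$ be the quotient of $S_{I,J}$ by the actions at all positions outside $\Gamma$. A subgraph $\Gamma'\subset\Gamma$, possibly with fewer rows and columns, has a restriction map $S_\Gamma\to S_{\Gamma'}$.

\begin{lemma}\label{lem:graph}
Each $S_\Gamma$ is a manifold, and restriction maps are surjective submersions. Moreover:
\begin{enumerate}[(a)]
\item If $\Gamma$ is obtained from $\Gamma'$ by adding a corner between an existing row and column, then $S_\Gamma\to S_{\Gamma'}$ is a principal $C$-bundle.
\item If $\Gamma$ is obtained by adding a row with one corner $(i,j)$, then $S_\Gamma\cong V\times_MS_{\Gamma'}$, where $S_{\Gamma'}\to M$ is the object at any corner in column $j$. The same holds for columns, with $H$ in place of $V$.
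\item If $\Gamma=\Gamma_1\cup\Gamma_2$, and the common rows, columns and corners form a graph $\Gamma_0$, then $S_\Gamma\cong S_{\Gamma_1}\times_{S_{\Gamma_0}}S_{\Gamma_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (b), pick a corner $(i_0,j)$ of $\Gamma'$. A grid on $I\times J$ amounts to a grid on $(I\setminus i)\times J$, a vertical arrow $(i,i_0;j)$, and for each $j'\neq j$ a square $(i,i_0;j,j')$ with two prescribed adjacent sides. Since the double source map is a principal $C$-bundle,
$$
S_{I,J}\to V\times_MS_{I\setminus i,J}
$$
is a principal bundle for the actions at the positions $(i,j')$, $j'\ne j$. It is equivariant for the actions at the remaining positions outside $\Gamma$, and these do not move the arrow in $V$.

By induction, the action defining $S_\Gamma$ is free and proper when $\Gamma$ is a tree. Any graph contains a spanning tree, so this holds for all $\Gamma$. Now (a) and (b) follow. Every inclusion of graphs is a sequence of the moves in (a) and (b), and each move is a pullback. Performing on $\Gamma_1$ the moves that lead from $\Gamma_0$ to $\Gamma_2$ gives (c).
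\end{proof}

A {\bf polygon} is a graph $\Pi$ with exactly two corners in each row and in each column. The smallest one is the square, with $S_\Pi=S$. A {\bf cut} of $\Pi$ is a position $c\in (I\times J)\setminus\Pi$. The graph $\Pi\cup c$ is the union of two smaller polygons $\Pi_1$ and $\Pi_2$ that meet at the corner $c$.

\begin{proposition}\label{prop:polygon}
Let $\Pi$ be a polygon.
\begin{enumerate}[(a)]
\item The core acts principally on $S_\Pi$ at each corner. The groupoid $S_v$ acts principally at each row, and $S_h$ at each column.
\item The action at a row commutes with the actions at the other rows, and with the actions at the corners outside that row. The same holds for columns.
\item A cut gives a diffeomorphism $S_\Pi\cong S_{\Pi_1}\times_CS_{\Pi_2}$. It is equivariant for the corners of $\Pi$, and for the rows and columns that do not contain the cut.
\end{enumerate}
\end{proposition}

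\begin{proof}
Removing one corner, or one row, from a polygon leaves a graph. The claim about corners is thus Lemma~\ref{lem:graph}(a). Let $\Gamma$ be obtained from $\Pi$ by adding a second copy of the row $i$. Two applications of Lemma~\ref{lem:graph}(c) give
$$
S\times_HS_\Pi\cong S_\Gamma\cong S_\Pi\times_{S_{\Pi\setminus i}}S_\Pi.
$$
This defines the action at $i$, which replaces the old row by the new one, and shows that it is principal. The action law is read off from the graph with three copies of the row.

The diffeomorphism in (c) comes from $S_{\Pi\cup c}\cong S_{\Pi_1}\times_MS_{\Pi_2}$ by taking the quotient at $c$. For each commutation or equivariance property, the two composites being compared are restrictions of one point of $S_\Gamma$, where $\Gamma$ contains all the added rows, columns and corners.
\end{proof}

We will mostly use the {\bf hexagon}. Its corners are marked by $\ast$ below, and we consider the two cuts $c_1=(1,2)$ and $c_2=(2,1)$:
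\begin{equation}\label{eq:hexagon}
\begin{pmatrix}\ast&c_1&\ast\\ c_2&\ast&\ast\\ \ast&\ast&\end{pmatrix}.
\end{equation}
A point of the hexagon space is represented by three squares $x,y,z$, with $y$ below $x$ and $z$ to the right of $x$. The cut $c_1$ presents it as $[x\bullet y,\,z]$, and the cut $c_2$ presents it as $[y,\,x\circ z]$.

\section{Convolution algebras and fusion}\label{sec:conv}

\subsection{The von Neumann algebra of a Lie groupoid}\label{subsec:vN}

We write $|E|$ for the line of densities on a vector space $E$, and $L^2(Y)$ for the Hilbert space of half-densities on a manifold $Y$. If $Z\subset Y$ is a closed submanifold with normal bundle $E_Z$, then a section of $|TZ|^{1/2}|E_Z|^{-1/2}$ defines a distributional half-density supported on $Z$.

Let $\G\toto\G_0$ be a Lie groupoid with Lie algebroid $A$, and put $\tau(\G)=|T\G_0||A|^{-1}$. The two decompositions
\begin{equation}\label{eq:transport}
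|T_{\so(g)}\G_0|\,|A_{\ta(g)}|\cong|T_g\G|\cong|T_{\ta(g)}\G_0|\,|A_{\so(g)}|
\end{equation}
define a representation of $\G$ on $\tau(\G)$. A {\bf kernel} is a compactly supported smooth section of $\ta^*|A|^{1/2}\so^*|A|^{1/2}$. Kernels form a $*$-algebra under convolution. If $\G$ acts on $Y$, then kernels act on half-densities by
$$
(a\xi)(y)=\int a(g)\,\xi(g^{-1}y),
$$
where \eqref{eq:transport} is applied to the action groupoid. They act on distributions by the same formula. By the Schur test they are bounded on $L^2(Y)$, with norm at most the supremum of their $L^1$-norms along source and target fibres.

Let $W^*(\G)$ be the von Neumann algebra generated by left convolutions on $L^2(\G)$. Write $R_b$ for right convolution by a kernel $b$. A positive section $\theta$ of $\tau(\G)$ defines a distribution $\xi_\theta=\theta^{1/2}$ supported on the units. We put $\Lambda(a)=a\xi_\theta$ and $\Lambda'(b)=R_b\xi_\theta$. By Hahn \cite{Hahn}, $\Lambda$ makes the kernels into a Tomita algebra. The theory of Hilbert algebras \cite[Ch.~VI, VII]{Tak} then gives the following facts.

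\begin{enumerate}[(H1)]
\item The operators $R_b$ generate the commutant of $W^*(\G)$.
\item There is a normal semifinite faithful (n.s.f.) weight $\Phi$ on $W^*(\G)$ whose GNS map $\Lambda:\fN_\Phi\to L^2(\G)$ extends the above. Its modular conjugation is $J\xi(g)=\overline{\xi(g^{-1})}$. Its modular operator is multiplication by $\delta_\theta=\ta^*\theta/\so^*\theta$.
\item Each $a\in\fN_\Phi$ is the strong limit of a bounded sequence of kernels $a_n$ with $\Lambda(a_n)\to\Lambda(a)$.
\item For $a\in W^*(\G)$ we have $\Phi(a^*a)=\sup\{\|a\Lambda'(b)\|^2:\|R_b\|\le1\}$. Also, $a\Lambda'(b)=R_b\zeta$ for all kernels $b$ if and only if $a\in\fN_\Phi$ and $\zeta=\Lambda(a)$.
\end{enumerate}

We recall the relative tensor product over a von Neumann algebra $N$ with an n.s.f.\ weight \cite[Ch.~IX]{Tak}. A vector $\xi$ in a right module $\cH_1$ is \emph{bounded} if $\Lambda'(n)\mapsto\xi n$ extends to a bounded operator $\lambda_\xi:L^2(N)\to\cH_1$. Then $\lambda_{\xi'}^*\lambda_\xi\in N$. For a left module $\cH_2$, the space $\cH_1\otimes_N\cH_2$ is spanned by the vectors $\xi\otimes\eta$, with
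$$
\la\xi\otimes\eta,\xi'\otimes\eta'\ra=\la(\lambda_{\xi'}^*\lambda_\xi)\,\eta,\eta'\ra.
$$
We also write $\lambda_\xi$ for the bounded operator $\eta\mapsto\xi\otimes\eta$. The construction is symmetric in the two factors.

Let $Y$ be a principal right $\G$-space and $Y'$ a principal left $\G$-space, whose moment maps are surjective submersions. For compactly supported smooth half-densities $\xi$ and $\eta$, the product $\xi\,\eta\,\theta^{-1/2}$ on $Y\times_{\G_0}Y'$ is a half-density on $Y\times_\G Y'$ times a density along the orbits. We denote its integral along the orbits by $\xi\,\sharp\,\eta$. The next lemma is a smooth version of a result of Landsman \cite{Lan}.

\begin{lemma}\label{lem:fusion}
The spaces $L^2(Y)$ and $L^2(Y')$ are faithful normal $W^*(\G)$-modules, in which compactly supported smooth vectors are bounded. The map $\xi\otimes\eta\mapsto\xi\,\sharp\,\eta$ is a unitary
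$$
L^2(Y)\otimes_{W^*(\G)}L^2(Y')\cong L^2(Y\times_\G Y').
$$
\end{lemma}

\begin{proof}
By Fubini's theorem $\la\xi\,\sharp\,\eta,\xi'\sharp\,\eta'\ra=\la k\eta,\eta'\ra$, where
$$
k(g)=\int\overline{\xi'(y)}\,\xi(yg)\;\theta(\ta(g))^{-1/2}\,\theta(\so(g))^{-1/2}
$$
and $y$ runs over the fibre of the moment map at $\ta(g)$. This is a kernel, since the action is proper and the moment map is a submersion. It does not depend on $Y'$.

Take $Y'=\G$. Then $\xi\,\sharp\,\Lambda'(a)=\xi a$, so $\lambda_\xi$ is a bounded intertwiner and $\lambda_{\xi'}^*\lambda_\xi=k$. The ranges of the $\lambda_\xi$ are total, so the module is normal. The kernels $k$ span a dense space of kernels, so the module is faithful. The same applies to $Y'$. The first formula now says that the map in the statement is isometric, and its range is clearly dense.
\end{proof}

\subsection{The Hilbert spaces of polygons}\label{subsec:hilb}

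Fix a positive section $\nu$ of $\tau(C)$, and use the same letter for the weight that it defines. Put
$$
N=W^*(C),\qquad \M=W^*(S_v),\qquad \hat\M=W^*(S_h),\qquad \cH=L^2(S).
$$
Going around a polygon, we regard the corner actions alternately as left and right actions, using the inversion of $C$. On $\cH$, the upper left corner gives a representation $\alpha$ of $N$. The upper right and lower left corners give anti-representations $\beta$ and $\hat\beta$. Both $\alpha(N)$ and $\beta(N)$ commute with the action at the bottom row, so they lie in $\M$ by (H1). We also have $\hat\beta(n)=J\alpha(n^*)J$, with $J$ the modular conjugation of $\M$.

Combining Proposition~\ref{prop:polygon} with Lemma~\ref{lem:fusion} gives the rules that we use from now on.

\begin{enumerate}[(P1)]
\item At each row $i$ of a polygon there is a faithful normal representation $a\mapsto a_i$ of $\M$ on $L^2(S_\Pi)$. Representations at different rows commute. The same holds for $\hat\M$ and columns.
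\item The operators $\alpha(n)_i$ and $\beta(n)_i$ are the actions of $n$ at the two corners of the row $i$. This follows from $(c\cdot x)p=c\cdot(xp)$ for $x\in S$, $p\in S_\Pi$.
\item A cut gives a unitary $L^2(S_{\Pi_1})\otimes_NL^2(S_{\Pi_2})\cong L^2(S_\Pi)$. It intertwines the operators at the corners of $\Pi$, and at the rows and columns that do not contain the cut.
\item Two cuts that do not cross can be made in either order, by Fubini's theorem.
\end{enumerate}

Let $\cH_6$ be the Hilbert space of the hexagon \eqref{eq:hexagon}. The cuts $c_1$ and $c_2$ give unitaries
$$
\sharp_1:\cH\,{}_\beta\!\otimes_\alpha\cH\to\cH_6,\qquad
\sharp_2:\cH\,{}_\alpha\!\otimes_{\hat\beta}\cH\to\cH_6.
$$
In both cases the first factor is the square that contains row $3$. We set
\begin{equation}\label{eq:W}
W=\sharp_2^{-1}\,\sharp_1,\qquad\text{the unitary induced by}\quad [x\bullet y,\,z]\mapsto[y,\,x\circ z].
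\end{equation}
For a matched pair of groups this is the pentagonal transformation of \cite{BS}.

\begin{remark}
If the double source map is only a submersion, the map in \eqref{eq:W} is defined on those $[x',z]$ for which the top of $x'$ and the left side of $z$ bound a square. This set has full measure only if almost every pair of adjacent sides can be filled. So a filling condition is needed for $W$ to be unitary. \hfill$\diamond$
\end{remark}

\section{The quantum groupoid of a double Lie groupoid}\label{sec:QG}

We recall the definition from \cite{Les} and \cite[\S 3]{En}. Let $\alpha$ and $\beta$ be a faithful normal unital representation and anti-representation of $N$ in a von Neumann algebra $\M\subset B(\cH)$, with commuting ranges. The fibre product $\M*_N\M$ is the commutant of $\M'\otimes_N\M'$ on $\cH\,{}_\beta\!\otimes_\alpha\cH$. Let $\Phi$ be an n.s.f.\ weight on $\M$, and let $X$ be a positive element of the fibre product. The slice $(\id*\Phi)(X)$ is a lower semicontinuous positive quadratic form on $\cH$, whose value on a bounded vector $\eta$ is $\Phi(\lambda_\eta^*X\lambda_\eta)$. The slice map is a bimodule map over $\M\cap\beta(N)'$.

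\begin{definition}
A {\bf Hopf bimodule} is given by $(N,\M,\alpha,\beta)$ as above and an injective normal unital homomorphism $\Delta:\M\to\M*_N\M$ such that
$$
\Delta(\alpha(n))=\alpha(n)\otimes1,\qquad\Delta(\beta(n))=1\otimes\beta(n),\qquad(\Delta*\id)\Delta=(\id*\Delta)\Delta.
$$
It is a {\bf measured quantum groupoid} if it is equipped with an n.s.f.\ weight $\nu$ on $N$ and n.s.f.\ operator-valued weights $T:\M\to\alpha(N)$ and $T':\M\to\beta(N)$ such that, for $\Phi=\nu\alpha^{-1}T$ and $\Psi=\nu\beta^{-1}T'$:
\begin{enumerate}[(i)]
\item $(\id*\Phi)\Delta(a^*a)=T(a^*a)$ for $a\in\fN_T$;
\item $(\Psi*\id)\Delta(a^*a)=T'(a^*a)$ for $a\in\fN_{T'}$;
\item the modular groups of $\Phi$ and $\Psi$ commute.
\end{enumerate}
\end{definition}

When $N=\mathbb C$ this is a locally compact quantum group. A measured quantum groupoid has a \emph{pseudo-multiplicative unitary} $W$ on the GNS space of $\Phi$. It is characterized by
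\begin{equation}\label{eq:PMU}
\lambda_{\eta'}^*W^*(\eta\otimes\Lambda(a))=\Lambda\big(\lambda_{\eta'}^*\Delta(a)\lambda_\eta\big),\qquad a\in\fN_T\cap\fN_\Phi,
\end{equation}
for vectors $\eta,\eta'$ that are bounded for $\alpha$ and $\beta$. The \emph{dual} algebra is generated by the operators obtained by slicing the first leg of $W$ with bounded vectors. Its base maps are $\alpha$ and $\hat\beta$, and its coproduct is $\hat a\mapsto W(\hat a\otimes1)W^*$ followed by the flip.

Given a twist and an admissible $\hbar$, consider the double Lie groupoid $\tilde S/2\pi\hbar\Z$, which is a circle bundle over $S$. We let $N_\hbar$, $\M_\hbar$ and $\hat\M_\hbar$ be the direct summands of its three algebras that act on half-densities with $\xi(rx)=e^{ir/\hbar}\xi(x)$. These are the twisted convolution algebras of $C$, $S_v$ and $S_h$.

\begin{theorem}\label{thm:main}
Let $S$ be a double Lie groupoid with core $C$.
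\begin{enumerate}
\item The algebra $\M=W^*(S_v)$ is a measured quantum groupoid over $N=W^*(C)$, with base maps $\alpha$, $\beta$ and coproduct $\Delta(a)=W^*(1\otimes a)W$. Its pseudo-multiplicative unitary is the operator \eqref{eq:W}.
\item The dual Hopf bimodule is $\hat\M=W^*(S_h)$, with the structure that (1) attaches to the transpose of $S$.
\item For any twist of $S$ and any admissible $\hbar$, the same holds for $N_\hbar$, $\M_\hbar$ and $\hat\M_\hbar$.
\end{enumerate}
\end{theorem}

\begin{example}
If $V=M$ and $S=H$, we obtain the commutative quantum groupoid $L^\infty(H)$ and its dual $W^*(H)$. If $M$ and $C$ are points, we obtain the cocycle bicrossed products of \cite{VV} with smooth cocycles. For a Lie 2-group $G_1\rtimes G_0\toto G_0$, the group algebra $W^*(G_1\rtimes G_0)$ becomes a quantum groupoid over $W^*(G_1)$, with dual $L^\infty(G_0)\rtimes G_1$. In this case $\cP$ is the dual of the Lie 2-algebra, one of the Poisson 2-groups of \cite[\S6]{BCdH}.
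\end{example}

The rest of this section proves the theorem.

\subsection{The coproduct}

Row $1$ of the hexagon does not contain $c_2$. By (P3), $\sharp_2$ identifies $1\otimes a$ with $a_1$, and hence $\sharp_1$ identifies $\Delta(a)$ with $a_1$. We use $\sharp_1$ as an identification.

\begin{proposition}
The tuple $(N,\M,\alpha,\beta,\Delta)$ is a Hopf bimodule.
\end{proposition}

\begin{proof}
By (P3) and (H1), the algebras at rows $3$ and $2$ are $\M'\otimes1$ and $1\otimes\M'$. They commute with $a_1$, so $\Delta(a)\in\M*_N\M$. The map $\Delta$ is injective, normal and unital by (P1). It has the required values on $\alpha(N)$ and $\beta(N)$ by (P2) and (P3).

For coassociativity, consider the octagon
$$
\begin{pmatrix}\ast&&&\ast\\ \ast&\ast&&\\ &\ast&\ast&\\ &&\ast&\ast\end{pmatrix}.
$$
The cuts $(1,2)$ and $(1,3)$ identify its Hilbert space with $\cH\otimes_N\cH\otimes_N\cH$. We claim that $(\Delta*\id)\Delta(a)=a_1$.

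The first two squares form a hexagon, which can be cut at $(3,1)$ into two squares. Gluing a compactly supported smooth $\xi$ along this cut gives a bounded operator $F_\xi:\cH\to\cH\otimes_N\cH$. The cut is not in row $1$, so $F_\xi a=\Delta(a)F_\xi$. By the definition of $\Delta*\id$, it follows that
$$
(F_\xi\otimes1)\,\Delta(a)=(\Delta*\id)\Delta(a)\,(F_\xi\otimes1).
$$
By (P4), $F_\xi\otimes1$ is the operator that glues $\xi$ to a hexagon along the cut $(3,1)$ of the octagon. So (P3) gives $(F_\xi\otimes1)\Delta(a)=a_1(F_\xi\otimes1)$. The ranges of the $F_\xi\otimes1$ are total, which proves the claim. Using the cut $(3,4)$ instead gives $(\id*\Delta)\Delta(a)=a_1$.
\end{proof}

\subsection{The Haar weights}

Let $h\in H$ have left end $m$ and right end $m'$. Differentiating the left end of an arrow, and the right side of a square, gives exact sequences
\begin{equation}\label{eq:exact}
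0\to\fh_{m'}\to T_hH\to T_mM\to0,\qquad 0\to\fc_m\to\fA_h\to\fv_{m'}\to0.
\end{equation}
Hence $\tau(S_v)_h=\tau(C)_m\otimes(|\fh||\fv|^{-1})_{m'}$. We fix a positive section $\kappa$ of $|\fh||\fv|^{-1}$ and put
$$
\theta(h)=\nu(m)\,\kappa(m').
$$
Let $\Phi$ be the corresponding weight on $\M$.

\begin{lemma}\label{lem:T}
There is a unique n.s.f.\ operator-valued weight $T:\M\to\alpha(N)$ with $\Phi=\nu\alpha^{-1}T$.
\end{lemma}

\begin{proof}
The squares whose right side is a unit form a submanifold $S^0$. They are uniquely of the form $x=c\circ1_h$. At such a point the normal space of $S^0$ is $\fv_{m'}$, and the projection $S^0\to C$ has fibres with tangent space $\fh_{m'}$. So $|T_xS|=|T_cC|\,|\fh_{m'}|\,|\fv_{m'}|$. By \eqref{eq:exact}, the two decompositions \eqref{eq:transport} for $S_v$ at $x$ are those for $C$ at $c$, multiplied by $|\fh_{m'}||\fv_{m'}|$. Thus $\delta_\theta(c\circ1_h)=\delta_\nu(c)$.

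By \eqref{eq:core} we get $\delta_\theta(c\cdot x)=\delta_\nu(c)\,\delta_\theta(x)$ for all $x\in S$. By (H2), the modular groups then satisfy $\sigma^\Phi_t\circ\alpha=\alpha\circ\sigma^\nu_t$. Under this condition Haagerup's theorem \cite{Haa} gives the existence and uniqueness of $T$.
\end{proof}

The next lemma is the key point of the proof.

\begin{lemma}\label{lem:key}
For every compactly supported smooth $\eta\in\cH$, the distributions $\eta\,\sharp_1\,\xi_\theta$ and $\eta\,\sharp_2\,\xi_\theta$ on the hexagon space coincide.
\end{lemma}

\begin{proof}
Both are defined, because the transpose of $\zeta\mapsto\eta\,\sharp_k\,\zeta$ preserves compactly supported smooth half-densities.

Let $Z$ be the submanifold of the hexagon space where the vertical arrow in column $3$ is a unit. Its normal space is $\fv_{m'}$, where $m'$ is the object at the corner $(1,3)$. A square whose right side is a unit is obtained from a unique $1_h$ by a unique core element, acting at either one of the two left corners. So for each of the two cuts, $(x,h)\mapsto[x,1_h]$ is a diffeomorphism $S\times_MH\cong Z$.

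In both cases $[x,1_h]$ is the class of a grid whose rows $1$ and $2$ coincide, and $x$ is its square $(1,3;1,2)$. Thus the two cuts give the same projection $Z\to S$. They also give the same identification of the tangent space of its fibres with $\fh_{m'}$, since the two arrows $h$ differ by left multiplication by the top of $x$. Therefore $\eta(x)\,\kappa(m')^{1/2}$ is a section of $|TZ|^{1/2}|E_Z|^{-1/2}$, and it defines a distribution $\iota(\eta)$ without reference to a cut.

Now fix either cut. On $S\times_MS$, the product $\eta\,\xi_\theta\,\nu^{-1/2}$ is supported on $S\times_MH$, which has normal space $\fA_h$ and maps diffeomorphically onto $Z$. The tangent space of a $C$-orbit maps isomorphically onto $\fc_m\subset\fA_h$, and the quotient is the normal space $\fv_{m'}$ of $Z$. In $\xi_\theta=\nu(m)^{1/2}\kappa(m')^{1/2}$, the factor $\nu(m)^{1/2}$, which accounts for $T_mM$ and $\fc_m$ in \eqref{eq:exact}, is cancelled by $\nu^{-1/2}$. Integration along the orbits leaves $\eta\,\kappa^{1/2}$ on $Z$. So $\eta\,\sharp_k\,\xi_\theta=\iota(\eta)$ for $k=1,2$.
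\end{proof}

\begin{proposition}
The operator-valued weight $T$ satisfies (i), and $W$ satisfies \eqref{eq:PMU}.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be kernels on $S_v$, and let $\eta$ be as in Lemma~\ref{lem:key}. The operator $1\otimes R_b$ acts at row $2$, so it commutes with $\Delta(a)=a_1$. Apply the product of these two operators to $\iota(\eta)$. Row $2$ does not contain $c_1$, and row $1$ does not contain $c_2$. So Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:star}
\Delta(a)\big(\eta\,\sharp_1\,\Lambda'(b)\big)=(1\otimes R_b)\big(\eta\,\sharp_2\,\Lambda(a)\big).
\end{equation}
The operator $\zeta\mapsto\eta\,\sharp_2\,\zeta$ is bounded by Lemma~\ref{lem:fusion}. Hence \eqref{eq:star} extends to all $a\in\fN_\Phi$ by (H3).

Take norms in \eqref{eq:star}, and then the supremum over $\|R_b\|\le1$. We use (H4) on the left and Kaplansky's density theorem on the right, and obtain
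$$
\Phi\big(\lambda_\eta^*\Delta(a^*a)\lambda_\eta\big)=\|\eta\,\sharp_2\,\Lambda(a)\|^2.
$$
Suppose that $a\in\fN_T\cap\fN_\Phi$. Then $\Lambda(a)$ is bounded for $\hat\beta$, and $\lambda_{\Lambda(a)}^*\lambda_{\Lambda(a)}=\alpha^{-1}T(a^*a)$, see \cite[\S10]{EN} or \cite[\S2]{En}. So the right-hand side equals $\la T(a^*a)\eta,\eta\ra$. A lower semicontinuous positive form that agrees with a bounded form on a dense set agrees with it everywhere. This proves (i) for such $a$.

For $a\in\fN_T$ and $n\in\fN_\nu$ we have $a\alpha(n)\in\fN_T\cap\fN_\Phi$. Since $\Delta(\alpha(n))=\alpha(n)\otimes1$, the two sides of (i) for $a$ agree on all vectors $\alpha(n)\zeta$ with $\zeta\in\cH$. These vectors are dense, so (i) holds in general.

Finally, for $a\in\fN_T\cap\fN_\Phi$, both sides of \eqref{eq:star} are continuous in $\eta\in\cH$. Applying $\lambda_{\eta'}^*$ to \eqref{eq:star} and using the second part of (H4) gives \eqref{eq:PMU}.
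\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The inversion of $S_h$ is an automorphism of $S_v$. It exchanges the two upper corners, and it reverses the order of the two squares in the cut $c_1$. The inversion of $C$ induces an anti-automorphism of $N$ that preserves $\nu$. So the mirror image of $T$ is an operator-valued weight $T':\M\to\beta(N)$ satisfying (ii), and $\Psi$ is the weight defined by the mirror image of $\theta$. By (H2), the modular groups of $\Phi$ and $\Psi$ are both implemented on $\cH$ by multiplication operators. This gives (iii).

(2) Column $3$ of the hexagon contains neither cut, and in both cases it is the right side of the second square. So $W$ intertwines the action of $\hat\M'$ on the second factor, and the slices of its first leg lie in $\hat\M$.

For compactly supported smooth vectors, Fubini's theorem gives
$$
\la\xi\,\sharp_1\,\zeta,\ \eta\,\sharp_2\,\zeta'\ra=\int\xi(x\bullet y)\,\overline{\eta(y)}\;\zeta(z)\,\overline{\zeta'(x\circ z)}\;w,
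$$
where the integral runs over all triples $(x,y,z)$ and $w$ is a smooth positive density factor. The slice defined by $\xi$ and $\eta$ commutes with right convolutions on $S_h$. It is therefore left convolution by the kernel
$$
k(x)=\int\xi(x\bullet y)\,\overline{\eta(y)}\,w,
$$
where we integrate over $y$ and evaluate $w$ with $z$ a unit. The map $(x,y)\mapsto x$ is a surjective submersion, so these kernels span a dense space of kernels. Hence the dual algebra is $\hat\M$.

For $\hat a\in\hat\M$, the unitary $\sharp_1$ identifies $\hat a\otimes1$ with the operator at column $1$. So $W(\hat a\otimes1)W^*$ is this operator written in the cut $c_2$, which lies in column $1$. After the flip, this is the definition of the coproduct for the transpose of $S$.

(3) Apply (1) and (2) to $\tilde S/2\pi\hbar\Z$. The circle is central in its core. With our alternating conventions it acts in the same way at all corners of a square, and hence of any polygon. So the central projection $e\in N$ that defines $N_\hbar$ satisfies $\alpha(e)=\beta(e)=\hat\beta(e)$. This projection is central in $\M$ and $\hat\M$, and $\Delta(\alpha(e))=\alpha(e)\otimes1=1\otimes\alpha(e)$. All the structure therefore restricts to the summands cut out by $e$.
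\end{proof}

\section{The classical limit}\label{sec:limit}

Fix a twist of $S$, possibly trivial. In this section $\hbar\to0$ through admissible values, and $\nu$ and $\kappa$ are independent of $\hbar$.

The space $\cP$ is an affine bundle over $H$. The fibrewise Fourier transform
$$
\hat f(X)=\int e^{i\la p,X\ra}f(p)\,dp,\qquad X\in\tilde\fA,
$$
of a function $f$ on $\cP$ satisfies $\hat f(X+r\be)=e^{ir}\hat f(X)$. We regard $\hat f$ as a density along the fibres of $\fA$, normalized so that products go to convolutions. As in \cite{LR}, we use the Poisson algebra $\cA(\cP)$ of those $f$ for which $\hat f$ is smooth and compactly supported modulo $\R\be$. It is dense in $C_0(\cP)$. We define $\cA(\cP_0)$ in the same way, and write $\cP^{(2)}$ for the manifold of composable pairs.

\begin{theorem}\label{thm:limit}
There are linear maps $Q_\hbar:\cA(\cP)\to\M_\hbar$ and $q_\hbar:\cA(\cP_0)\to N_\hbar$ with the following properties.
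\begin{enumerate}
\item We have $\|Q_\hbar(f)\|\to\|f\|_\infty$, and the operators
\begin{gather*}
Q_\hbar(f)^*-Q_\hbar(\bar f),\qquad Q_\hbar(f)Q_\hbar(g)-Q_\hbar(fg),\\
\tfrac i\hbar[Q_\hbar(f),Q_\hbar(g)]-Q_\hbar(\{f,g\})
\end{gather*}
tend to zero in norm. The same holds for $q_\hbar$.
\item The operators $\alpha(q_\hbar(u))Q_\hbar(f)-Q_\hbar(\ta^*u\cdot f)$ and $\beta(q_\hbar(u))Q_\hbar(f)-Q_\hbar(\so^*u\cdot f)$ tend to zero in norm.
\item There are constants $c_\hbar>0$ and a smooth positive measure on $\cP$ such that $c_\hbar\,\Phi(Q_\hbar(f)^*Q_\hbar(f))\to\int_\cP|f|^2$.
\item There are constants $c'_\hbar>0$ and a smooth positive measure on $\cP^{(2)}$ such that the linear maps
$$
\Xi_\hbar(f_1\otimes f_2)=c'_\hbar\;\Lambda(Q_\hbar(f_1))\otimes\Lambda(Q_\hbar(f_2))\in\cH\otimes_N\cH
$$
satisfy, for all $F,F'\in\cA(\cP)\otimes\cA(\cP)$,
$$
\big\la\Delta(Q_\hbar(f))\,\Xi_\hbar(F),\ \Xi_\hbar(F')\big\ra\to\int_{\cP^{(2)}}f(p_1p_2)\,F(p_1,p_2)\,\overline{F'(p_1,p_2)}.
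$$
This also holds for $f=1$, with $Q_\hbar(1)=1$.
\end{enumerate}
The same statements hold for $\hat\M_\hbar$ and $\hat\cP$.
\end{theorem}

Part (1) is the theorem of Landsman and Ramazan \cite{LR} in the presence of a twist. The other parts say that the base maps, the Haar weight and the coproduct have the expected limits.

\begin{proof}
We first set up a scaling calculus. Let $Y$ be a principal $\R/L$-bundle, and let $Z\subset Y$ project diffeomorphically onto a closed submanifold of the base. The normal bundle $E_Z$ contains $\be$. Choose a tubular neighbourhood $\exp$ with $\exp(X+r\be)=r\exp(X)$. Call a family $u_\hbar$ \emph{concentrated on $Z$} if, for small $\hbar$ and up to a normalizing constant, it is given by
$$
u_\hbar(\exp\hbar X)=u(\hbar,X)
$$
and vanishes outside the neighbourhood. Here $u$ is smooth up to $\hbar=0$, compactly supported modulo $\R\be$, and satisfies $u(\hbar,X+r\be)=e^{ir}u(\hbar,X)$. The \emph{symbol} of the family is the inverse Fourier transform of $u(0,\cdot)$. It lives on $\{p\in E_Z^*:\la p,\be\ra=1\}$.

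A smooth map that sends one submanifold into another becomes, after this rescaling, a map that is smooth up to $\hbar=0$. At $\hbar=0$ it is the induced linear map of normal bundles. Changing variables in the relevant integrals gives three rules.
\begin{enumerate}[(S1)]
\item The notion of concentrated family and its symbol do not depend on $\exp$. Normalized inner products converge to the inner products of the symbols, by Plancherel's theorem.
\item Let a twisted groupoid with algebroid $A$ act on $Y$, and let $a_\hbar$ be kernels concentrated on its units, with symbol $f$. Then $a_\hbar u_\hbar$ is concentrated on $Z$. At $\hbar=0$ the action is convolution along the infinitesimal action $\rho:A|_Z\to E_Z$. So the symbol gets multiplied by $f\circ\rho^*$.
\item Integration along a submersion that maps $Z$ diffeomorphically onto a closed submanifold $Z'$ gives a family concentrated on $Z'$. Its symbol is the restriction of the original one to $E_{Z'}^*\subset E_Z^*$.
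\end{enumerate}

Define $Q_\hbar(f)$ to be the kernel $\exp(\hbar X)\mapsto\hbar^{-k}\hat f(X)$, where $k$ is the rank of $\fA$ and $\exp$ is a tubular neighbourhood of $H\subset\tilde S$. Integrals along the circle are given total mass one. We multiply by a fixed invariant cutoff equal to $1$ near $H$, which has no effect for small $\hbar$. Define $q_\hbar$ in the same way on the core.

(1) By the Schur test, a family of kernels with this normalization and with zero symbol has norm $O(\hbar)$. Together with (S1) and (S2), this proves the statements on adjoints and products.

For any Lie groupoid, the first-order term in $\hbar$ of the rescaled commutator of two such kernels is the Fourier transform of $-i\{f,g\}$ \cite{LR}. We apply this to $\tilde S\toto H$ and average along the centre against $e^{ir/\hbar}$. Averaging respects convolution, and on symbols it is restriction to $\cP$. This proves the statement on commutators.

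Testing on concentrated vectors gives $\liminf\|Q_\hbar(f)\|\ge\|f\|_\infty$. On the other hand,
$$
\limsup\|Q_\hbar(f)\|^{2m}=\limsup\|Q_\hbar(|f|^{2m})\|
$$
is at most the largest fibrewise $L^1$-norm of the Fourier transform of $|f|^{2m}$. By the spectral radius formula, the $2m$-th root of this norm tends to $\|f\|_\infty$.

(2) Apply (S2) to the two upper corner actions, with $Z=H$. By \eqref{eq:dual}, the transposes of the infinitesimal actions are $\ta$ and $\so$. So the two differences have zero symbol.

(3) The vector $\Lambda(Q_\hbar(f))$ is concentrated on $H$. Its symbol is $f$ times a fixed positive half-density. Apply (S1).

(4) Let $Z$ be the set of points $[1_{h_1},1_{h_2}]$ in the hexagon space of $\tilde S$, written in the cut $c_1$. As in Lemma~\ref{lem:key}, it is a closed submanifold diffeomorphic to $H\times_MH$. Its normal space is $(\tilde\fA_{h_1}\oplus\tilde\fA_{h_2})/\tilde\fc$, where $X\in\tilde\fc$ is embedded as $(0_{h_1}\circ X^{-1},\,X\circ0_{h_2})$. By \eqref{eq:dual}, the dual space consists of the pairs with $\so(p_1)=\ta(p_2)$. So symbols are defined on $\cP^{(2)}$.

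By (S3), $\Xi_\hbar(F)$ is concentrated on $Z$. Its symbol is $F|_{\cP^{(2)}}$ times a fixed positive half-density. The operator $\Delta(Q_\hbar(f))$ is the action of $Q_\hbar(f)$ at row $1$. Under this action a square $x\circ z$, where $x$ and $z$ have bottom sides $h_1$ and $h_2$, sends $[1_{h_1},1_{h_2}]$ to $[x,z]$. Hence $\rho(X_1\circ X_2)=[X_1,X_2]$, and \eqref{eq:dual} gives $\rho^*(p_1,p_2)=p_1p_2$. Now (4) follows from (S2) and (S1).

The last claim follows from Theorem~\ref{thm:main}(2) by transposing $S$.
\end{proof}

\section{Application: Poisson Lie groups that need not be complete}\label{sec:PL}

Let $(\fg,\fg^*)$ be a real Lie bialgebra with Drinfeld double $\fd$, and let $G$, $G^*$, $D$ be the simply connected groups. The Lu--Weinstein symplectic double groupoid \cite{LW} is
$$
\Sigma_{LW}=\{(g_1,g_2,h_1,h_2)\in G^2\times(G^*)^2:\ g_1h_2=h_1g_2\text{ in }D\}.
$$
Its symplectic form is \cite{AM,Sev}
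\begin{equation}\label{eq:AM}
\tfrac12\la g_1^{-1}dg_1\wedge dh_2\,h_2^{-1}\ra-\tfrac12\la h_1^{-1}dh_1\wedge dg_2\,g_2^{-1}\ra,
\end{equation}
and we give $G$ and $G^*$ the Poisson structures that they carry as its sides. Its double source map is surjective only when $G$ is complete. It also need not have a compatible real polarization. We remove both defects by enlarging the manifold of objects.

We write $\chi$ for the Cartan 3-form $\frac1{12}\la\zeta\wedge[\zeta,\zeta]\ra$ on $D$, where $\zeta$ is the right Maurer--Cartan form.

\begin{theorem}\label{thm:PL}
Suppose that $\fd$ has a Lagrangian ideal and that $\chi$ is exact. Then there are a double Lie groupoid with a twist by $\R$, and a nonempty open symplectic subset $U\subset\cP_0$, such that $G\times U\times\overline U$ is an open Poisson subgroupoid of $\cP$ and $G^*\times\overline U\times U$ is an open Poisson subgroupoid of $\hat\cP$.
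\end{theorem}

Here $U\times\overline U$ is the symplectic pair groupoid. Every $\hbar>0$ is admissible, so Theorems~\ref{thm:main} and~\ref{thm:limit} give dual measured quantum groupoids with these classical limits. Passing to the quotient of $\fd$ by a Lagrangian ideal is the Lie analogue of the theory of group-theoretical Hopf algebras, cf.~\cite{Os}.

\subsection{Twists from polarizations}

The following proposition also explains why twisted cotangent doubles are the natural setting for geometric quantization.

\begin{proposition}\label{prop:twist}
Let $\varpi:S'\to S$ be a morphism of double Lie groupoids. Suppose that each $S'_{I,J}$ is 2-connected, and that each $S'_{I,J}\to S_{I,J}$ is a fibre bundle with 1-connected fibres. Let $\Omega$ be a closed 2-form on $S'$ that is multiplicative for both products and vanishes on the fibres of $\varpi$. Then there are a twist of $S$ by $\R$ and a morphism of double Lie groupoids $\mu:S'\to\Sigma$ over $\varpi$ that pulls the symplectic form back to $\Omega$.
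\end{proposition}

\begin{proof}
Write $\Omega=d\vartheta$. For each of the two products, the 1-form $\mathrm{pr}_1^*\vartheta+\mathrm{pr}_2^*\vartheta-\mathrm m^*\vartheta$ on composable pairs is closed. It has a unique primitive that vanishes at a fixed double unit. Adding these primitives to the $\R$-coordinate lifts both products to $S'\times\R$, in such a way that $\Theta=dr+\vartheta$ is multiplicative. The associativity and interchange laws hold, because their defects are locally constant functions on connected manifolds that vanish at the base point.

The connection $\Theta$ is flat along the fibres of $\varpi$, which are 1-connected. Its horizontal leaves over these fibres form a principal $\R$-bundle $\tilde S\to S$. Both products descend to $\tilde S$, since the fibres on composable pairs are connected. This is the twist.

The form $\Theta$ vanishes on the leaves. So at each point it is the pullback of a covector on $\tilde S$ that takes the value $1$ on $\be$. This defines $\mu$. The tautological 1-form pulls back to $\Theta$, so the symplectic form pulls back to $\Omega$. The multiplicativity of $\Theta$ says that $\mu$ preserves both cotangent products.
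\end{proof}

For Lie group morphisms $K_1\to K\leftarrow K_2$, we define a double Lie groupoid $S(K;K_1,K_2)$ with manifold of objects $K$. A square has corners $k_{ij}\in K$, top and bottom labels $g_1,g_2\in K_1$, and left and right labels $h_1,h_2\in K_2$, subject to
\begin{equation}\label{eq:square}
g_1\,k_{12}\,h_2\,k_{22}^{-1}=k_{11}\,h_1\,k_{21}^{-1}\,g_2\qquad\text{in }K.
\end{equation}
The sides are $K\times K_1\times K$ and $K\times K_2\times K$, and both products multiply the labels. Equation \eqref{eq:square} can always be solved for $k_{11}$. So the double source map is a surjective submersion, the core is the action groupoid $(K_1\times K_2)\ltimes K$, and the spaces of grids are products of copies of $K$, $K_1$ and $K_2$. The restriction of $S(D;G,G^*)$ to the object $1\in D$ is $\Sigma_{LW}$.

\subsection{Proof of Theorem~\ref{thm:PL}}

Let $\fp$ be a Lagrangian ideal. It is abelian, since $\la[\fp,\fp],\fd\ra=\la\fp,[\fp,\fd]\ra=0$. A connected normal subgroup of a simply connected group is closed and simply connected. So $P=\exp\fp$, $\exp(\fg\cap\fp)$ and $\exp(\fg^*\cap\fp)$ are closed vector subgroups of $D$, $G$ and $G^*$. Let $K$, $K_1$, $K_2$ be the three quotients, and consider the projection
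$$
\varpi:S'=S(D;G,G^*)\to S=S(K;K_1,K_2).
$$
Simply connected Lie groups are 2-connected, so $\varpi$ satisfies the hypotheses of Proposition~\ref{prop:twist}. The Lie algebras satisfy $\fk=\fk_1+\fk_2$, and we put $\fl=\fk_1\cap\fk_2$.

\smallskip
\emph{Step 1: the 2-form.} By \eqref{eq:square}, a square of $S'$ is a closed octagon $d_0,\dots,d_7,d_8=d_0$ in $D$, taken up to left translation. Its successive steps $d_i^{-1}d_{i+1}$ are
$$
g_1,\quad k_{12},\quad h_2,\quad k_{22}^{-1},\quad g_2^{-1},\quad k_{21},\quad h_1^{-1},\quad k_{11}^{-1}.
$$
Put $\zeta_i=d_i^*\zeta$, and following \cite{Sev} let
$$
\omega=\tfrac12\sum_i\la\zeta_i\wedge\zeta_{i+1}\ra.
$$
We have $\la\zeta_i\wedge\zeta_j\ra=-\la\zeta_j\wedge\zeta_i\ra$. It follows that $\omega$ descends to $S'$, and that a shared side cancels when two squares are composed. For two consecutive steps in $G$, or in $G^*$, we have
$$
\la\zeta_0\wedge\zeta_1\ra+\la\zeta_1\wedge\zeta_2\ra-\la\zeta_0\wedge\zeta_2\ra=\la(\zeta_1-\zeta_0)\wedge(\zeta_2-\zeta_1)\ra=0,
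$$
because $\fg$ and $\fg^*$ are isotropic. Hence $\omega$ is multiplicative for both products.

The Maurer--Cartan equation gives
$$
\tfrac12\,d\la\zeta_i\wedge\zeta_{i+1}\ra=(d_i^{-1}d_{i+1})^*\chi-d_{i+1}^*\chi+d_i^*\chi.
$$
Since $\chi$ vanishes on $G$ and $G^*$, we get $d\omega=k_{12}^*\chi-k_{22}^*\chi+k_{21}^*\chi-k_{11}^*\chi$.

The form $\chi$ is exact and vanishes on the cosets of $P$. Applying the radial homotopy operator along the fibres of $D\cong K\times\fp$, we obtain a primitive $\gamma$ of $\chi$ that also vanishes on these cosets. Then
$$
\Omega=\omega+k_{11}^*\gamma-k_{12}^*\gamma+k_{22}^*\gamma-k_{21}^*\gamma
$$
is closed and multiplicative for both products. Its restriction to $\Sigma_{LW}$ is \eqref{eq:AM}. It vanishes on the fibres of $\varpi$, because there all the $\zeta_i$ can be taken with values in $\fp$.

Proposition~\ref{prop:twist} now gives a twist of $S$ and a morphism $\mu:S'\to\Sigma$. Let $o\in\cP_0$ be the image of the object $1\in D$.

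\smallskip
\emph{Step 2: the Poisson structure of $\cP_0\subset\tilde\fc^*$ is nondegenerate at $o$.} The anchor of $\fc$ at $1\in K$ is onto, with kernel $\fl$. By the formulas for a linear Poisson structure, it suffices to show that the form $B(X,X')=\la o,[X,X']\ra$ on $\fl$ is nondegenerate, where the bracket is taken in $\tilde\fc$. The same formulas show the following. On the vectors that are tangent both to the symplectic leaf through $o$ and to the fibre of $\cP_0\to K$, the leafwise symplectic form has the same rank as $B$.

The core of $\Sigma$ is a symplectic groupoid over $\cP_0$ \cite{Mac99}. On a source fibre, its form is, up to sign, the pullback of the leafwise form by the target map. The source fibre at $1$ of the core of $S'$ is $G\times G^*$, with target $k_{11}=g_1h_1^{-1}$. On it, $\omega=\frac12\la h_1^{-1}dh_1\wedge g_1^{-1}dg_1\ra$.

Consider the tangent vectors $(u,w)\in\fg\oplus\fg^*$ with $u-w\in\fp$. The target map followed by $\mu$ sends them to vectors tangent to the leaf and to the fibre. On them $k_{11}^*\gamma=0$. The relation $\la u-w,u'-w'\ra=0$ then gives
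$$
\Omega\big((u,w),(u',w')\big)=\la w,u'\ra=\la w-u,u'\ra.
$$
This is the pairing of $w-u\in\fp\cong\fk^*$ with the class of $u'$ in $\fl$. The annihilator of $\fl$ in $\fp$ is $(\fg\cap\fp)+(\fg^*\cap\fp)$. So the kernel of this form is $(\fg\cap\fp)\oplus(\fg^*\cap\fp)$, and its rank is $\dim\fl$. Hence $B$ is nondegenerate.

\smallskip
\emph{Step 3: the isotropy at $o$.} Let $U$ be a small ball around $o$ on which the Poisson structure is nondegenerate. For functions $u$ on $U$, the Hamiltonian vector fields of $\ta^*u$ are right invariant. They define a Lie algebroid splitting of the anchor of $\cP|_U$. The splitting integrates to a morphism $U\times U\to\cP$, and so gives a groupoid isomorphism $\cP|_U\cong\cP_o\times U\times\overline U$, where $\cP_o$ is the isotropy group. The Hamiltonian vector fields of $\ta^*u$ and $\so^*u$ span the last two factors and preserve the Poisson structure. So this is a product of Poisson groupoids.

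The four corner maps $\Sigma\to\cP_0$ are Poisson up to sign, and they Poisson commute with each other. Their common fibre $\Sigma_o$ over $o$ is therefore a symplectic submanifold, and a symplectic double groupoid with sides $\cP_o$ and $\hat\cP_o$. The map $\Sigma_o\to\cP_o$ induces on $\cP_o$ the Poisson structure of the product decomposition.

Let $n=\dim\fg=\dim\fk$ and $m=\dim\fk_1+\dim\fk_2$. Then $\dim\cP=\dim S=3n+2m$ and $\dim\cP_0=n+m$. Hence $\dim\Sigma_o=2n$ and $\dim\cP_o=n$. The morphism $\mu:\Sigma_{LW}\to\Sigma_o$ preserves the symplectic forms, so it is a local symplectomorphism. On the sides it is a local isomorphism of Poisson Lie groups $G\to\cP_o$.

The kernel of this map lies in $\exp(\fg\cap\fp)$. This vector group is mapped into the group of elements of $\cP_o$ lying over a unit of $H$, which is also a vector group. A locally injective morphism of vector groups is injective. So $G$ is an open subgroup of $\cP_o$. The same argument applies to $G^*$ and $\hat\cP$. \qed

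\begin{corollary}
The conclusion of Theorem~\ref{thm:PL} holds, whether or not $G$ is complete, in each of the following cases:
\begin{enumerate}[(a)]
\item $\fd$ is exponential solvable, that is, solvable and such that no $\mathrm{ad}_X$ has a nonzero purely imaginary eigenvalue;
\item $\fg$ or $\fg^*$ is a triangular Lie bialgebra;
\item $\fg$ is the bicrossed product Lie bialgebra of a matched pair of Lie algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
In (b) and (c), $\fd\cong\fk\ltimes\fk^*$ with its standard pairing, for some Lie algebra $\fk$. The ideal $\fk^*$ is Lagrangian. The group $D$ retracts onto $K$, on which $\chi$ vanishes, so $\chi$ is exact.

In (a), $D$ is contractible, so $\chi$ is exact. For the ideal we argue as in \cite{Bor}. Let $\fp$ be a maximal isotropic ideal, and put $E=\fp^\perp/\fp$. This module has no nonzero isotropic submodule. So all its submodules are nondegenerate, and it is semisimple. On an irreducible summand, each $\mathrm{ad}_X$ is traceless and has a single eigenvalue up to conjugation, by Lie's theorem. This eigenvalue is purely imaginary, hence zero. So $\fd$ acts trivially on $E$. Since $E$ has split signature and no isotropic submodule, $E=0$.
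\end{proof}

\begin{remark}
The corollary applies to the connected $ax+b$ group with its Jordanian Poisson structure. Whether that group can be quantized by a locally compact quantum \emph{group} is asked in \cite{BGNT1}, and we do not decide this. The obstacle there is incompleteness. Here the base $\cP_0$ is allowed to contain other leaves besides the one through $o$, and the filling condition holds on all of $S$. The method gives nothing for doubles without a Lagrangian ideal, such as that of the standard $SU(1,1)$. \hfill$\diamond$
\end{remark}

\end{document}
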